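\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\kbar}{\overline{\Bbbk}}
\newcommand{\FA}{\mathbf{FA}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\pbar}{\overline{P}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\triv}{\mathsf{triv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\W}{\mathcal{S}}

\title[Simple functors on finite sets]{Simple functors on finite sets and their projective covers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

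\begin{document}

\begin{abstract}
We give a short proof of the classification of the simple representations of $\FA$, the category of finite sets and all maps, and of the description of their projective covers in characteristic zero. It rests on two facts about a tensor power of the augmentation functor: precomposition with a non-surjective map annihilates it, and every element of the group algebra of the symmetric group with vanishing sign lifts to it. One such lift yields the projective cover and another proves simplicity.

Except for the covers of the exterior powers, the argument works over any field. We also deduce Powell's Morita equivalence and his formula for the multiplicities of composition factors.
\end{abstract}

\maketitle

\section{Introduction}

Representations of categories built from finite sets are now a standard tool in algebra and topology. This note concerns $\FA$, the category of finite sets and all maps. A \emph{$\kk\FA$-module} is a functor from $\FA$ to modules over a commutative ring $\kk$; these form an abelian category $\mathcal{F}(\FA)$. Over a field of characteristic zero, its simple objects and their projective covers are known. The simple objects appear, for instance, in work on the Witt Lie algebra \cite{SST} and on moduli spaces of curves \cite{CLPW}. Our aim is to prove this structure theorem directly from the definitions.

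Put $\n=\{1,\dots,n\}$. Let $P$ be the functor $X\mapsto\kk[X]$ and let $\pbar\subset P$ be the kernel of the augmentation $\epsilon\colon[x]\mapsto1$. The representable functor $P_n:=\kk\FA(\n,-)$ is the tensor power $P^{\otimes n}$. Dividing it by the span of the non-injective maps gives a $\kk\FA$-module $\kk\FI(\n,-)$, whose values have the injections as a basis. We thus have morphisms
\begin{equation}\label{eq:pi}
\pbar^{\otimes n}\hookrightarrow P_n\xrightarrow{\ \pi\ }\kk\FI(\n,-),
\end{equation}
equivariant for the right action of the symmetric group $\sym_n$. Let $\kbar$ be the subfunctor of the constant functor $\kk=P_0$ supported on non-empty sets, and put $\kk_{\mathbf 0}=\kk/\kbar$. By convention, $\pbar^{\otimes0}=\Lambda^0(\pbar)=\kbar$ and $\Lambda^{-1}(\pbar)=\kk_{\mathbf 0}$.

When $\kk$ is a field of characteristic zero, write $S_\lambda$ for the simple $\kk\sym_n$-module indexed by $\lambda\vdash n$, with $S_{(1^n)}=\sgn_n$ the sign representation. Define
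\[
\begin{array}{lll}
\tilde C_\lambda:=\kk\FI(\n,-)\otimes_{\sym_n}S_\lambda, &
Q_\lambda:=S_\lambda(\pbar)=\pbar^{\otimes n}\otimes_{\sym_n}S_\lambda &
\text{if }\lambda\neq(1^n),\\[3pt]
\tilde C_{(1^n)}:=\Lambda^{n-1}(\pbar), &
Q_{(1^n)}:=\Lambda^n(P) & \text{for } n\geq 0.
\end{array}
\]
There is a morphism $Q_\lambda\to\tilde C_\lambda$, induced by \eqref{eq:pi} in the first case and by contraction with $\epsilon$ in the second. The main result is the following, which is \cite[Theorem 1.4]{Powell}.

\begin{thm}\label{thm:main}
Let $\kk$ be a field of characteristic zero.
\begin{enumerate}
\item For all $n\geq0$ and $\lambda\vdash n$, the functor $\tilde C_\lambda$ is simple and $Q_\lambda\to\tilde C_\lambda$ is its projective cover.
\item Let $F$ be a simple $\kk\FA$-module and let $n$ be least with $F(\n)\neq0$. Then $F(\n)\cong S_\lambda$ for a unique $\lambda\vdash n$, and $F\cong\tilde C_\lambda$.
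\end{enumerate}
\end{thm}

The simple objects have been determined several times. For the full transformation monoids the result is Putcha's \cite[Theorem 2.1]{Putcha}; see also \cite[Chapter 5]{SteinbergBook}. For $\FA$ it appears in \cite[Theorem 4.1]{Rains}, and Wiltshire-Gordon \cite[Theorem 5.5]{WG} proved it using his squishing lemmas. Li \cite{Li} recently extended it to all fields, by calculating the morphisms between standard modules with the help of mutation graphs.

The proof of Theorem \ref{thm:main} in \cite{Powell} begins by splitting the $P_n$ by M\"obius inversion and calculating morphisms between the summands. It then establishes finite length, proves projectivity by an induction using Pieri's rule, and classifies the indecomposable projectives. Simplicity is deduced last.

We use two facts instead, each proved in a few lines.
\begin{enumerate}
\item[(A)] If $a\in\pbar^{\otimes n}(X)\subset\kk\FA(\n,X)$ and $f\colon Y\to\n$ is not surjective, then $a\circ f=0$.
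\item[(B)] Every $z\in\kk\sym_n$ with $\sgn(z)=0$ is the image under $\pi$ of some $\tilde z\in\pbar^{\otimes n}(\n)$.
\end{enumerate}
If $z$ is an idempotent defining $S_\lambda$, then a lift $\tilde z$ gives a retraction of $P_n$ onto $S_\lambda(\pbar)$, and this proves the statement about projective covers. For another choice of $z$, the lift gives an operator that isolates one coordinate of a vector in $\tilde C_\lambda(X)$, and this proves simplicity. The two arguments are independent of each other. Neither needs an induction, a finiteness theorem or a calculation of morphism spaces. From the theory of $\sym_n$ we use only Maschke's theorem and the fact that the transpositions are conjugate and generate the group.

\begin{remark}
Several ingredients have precedents. Fact (A) is the elementary part of \cite[Theorem 1.3]{Powell}. In characteristic zero, (B) is contained in \cite[Proposition 6.1]{Powell}, where it is derived from a decomposition of the projectives. The tensor with which we prove (B) extends the one used for $n=2$ in \cite[Theorem 5.3]{Powell}. The idea of moving a vector to the lowest degree by a linear combination of maps is that of squishing \cite[Lemma 6.17]{WG}; compare also the treatment of Putcha's theorem in \cite{SteinbergBook}. We claim no novelty for the discussion of the exterior powers, for which see \cite{WG} and \cite[Sections 2.4 and 3.1]{Steinberg}. Our contribution is to prove (B) first and directly, and to observe that (A) and (B) give both simplicity and the projective covers.
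\end{remark}

The argument also recovers Li's classification over an arbitrary field, and gives the projective covers of all the simple functors other than the exterior powers (Corollary \ref{cor:modular}). In characteristic zero we deduce the Morita equivalence and the multiplicity formulae of \cite[Theorems 1.7--1.9]{Powell}. The other calculations of morphism spaces in that paper are neither used nor reproved here.

\medskip
\noindent{\bf Organization:}
Part \ref{part:ring} fixes notation and proves (A), (B) and the result on projective covers, over any commutative ring. Part \ref{part:simple} treats the simple functors and completes the proof of Theorem \ref{thm:main}. Part \ref{part:calc} contains the applications.

\part{Arbitrary coefficients}\label{part:ring}

\section{Background}

This section collects the formal properties of the functors involved. Here and in Section \ref{sect:lift}, $\kk$ is any commutative ring.

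For a $\kk\FA$-module $F$, the action of $\xi\in\kk\FA(X,Y)$ on $v\in F(X)$ is written $\xi v$. Composition in $\kk\FA$ is also written by juxtaposition. The identification $P_n=P^{\otimes n}$ sends a map $f$ to $[f(1)]\otimes\dots\otimes[f(n)]$. By Yoneda's lemma, $P_n$ is projective and $v\in F(\n)$ determines the morphism $P_n\to F$, $\xi\mapsto\xi v$.

A surjection $G\to F$ is \emph{essential} if no proper subfunctor of $G$ maps onto $F$. It is a \emph{projective cover} if, in addition, $G$ is projective.

\subsection{Standard functors}

Abbreviate $\kk\FI(\n,-)$ to $I_n$. Then $I_n(\n)=\kk\sym_n$, and $\pi\colon\kk\FA(\n,\n)\to\kk\sym_n$ deletes the non-bijective terms. For a $\kk\sym_n$-module $W$, put
\[
\Delta(W):=I_n\otimes_{\sym_n}W.
\]
This functor vanishes on sets with fewer than $n$ elements. Its value on $\n$ is $W$, on which $\xi\in\kk\FA(\n,\n)$ acts as $\pi(\xi)$.

For each $n$-element subset $T\subset\m$, let $j_T\colon\n\to\m$ be the increasing map with image $T$. These maps form a basis of $I_n(\m)$ as a right $\kk\sym_n$-module, so
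\begin{equation}\label{eq:sum}
\Delta(W)(\m)=\bigoplus_{T\subset\m,\ |T|=n}j_TW .
\end{equation}
In particular, $\Delta(W)$ is generated by its value on $\n$.

\begin{lemma}\label{lem:universal}
If $F$ vanishes on sets with fewer than $n$ elements, then the inclusion of any $\sym_n$-submodule $W\subset F(\n)$ extends to a morphism $\Delta(W)\to F$.
\end{lemma}

\begin{proof}
Send $f\otimes w$ to $fw$. This is well defined because a non-injective map out of $\n$ factors through a smaller set, and so kills $F(\n)$.
\end{proof}

\subsection{Exterior powers}

The map $f\otimes1\mapsto[f(1)]\wedge\dots\wedge[f(n)]$ identifies $\Delta(\sgn_n)$ with $\Lambda^n(P)$. Contraction with $\epsilon$ gives an exact sequence
\begin{equation}\label{eq:koszul}
0\to\Lambda^n(\pbar)\to\Lambda^n(P)\xrightarrow{\ \partial\ }\Lambda^{n-1}(\pbar)\to0.
\end{equation}
Indeed, for $n\geq1$ and $x\in X$ we have $\Lambda^n(P)(X)=\Lambda^n(\pbar)(X)\oplus\big([x]\wedge\Lambda^{n-1}(\pbar)(X)\big)$. The contraction kills the first summand and sends $[x]\wedge w$ to $w$. For $n=0$, the sequence is by convention $0\to\kbar\to\kk\to\kk_{\mathbf 0}\to0$.

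\section{Lifting to $\pbar^{\otimes n}$}\label{sect:lift}

We now prove (A) and (B) and apply them to projective covers. Throughout this section, $n\geq2$. We state (A) with some extra tensor factors, which are needed in Section \ref{sect:simples}.

\begin{lemma}\label{lem:A}
Let $m\geq n$ and $\xi\in\big(\pbar^{\otimes n}\otimes P^{\otimes(m-n)}\big)(X)\subset\kk\FA(\m,X)$. If the image of $f\colon Y\to\m$ does not contain $\n$, then $\xi f=0$.
\end{lemma}

\begin{proof}
The map $f$ factors through the inclusion $\m\setminus\{i\}\subset\m$ for some $i\leq n$. Precomposition with this inclusion applies $\epsilon$ to the $i$th tensor factor, so it kills $\xi$.
\end{proof}

\begin{lemma}\label{lem:B}
The image of $\pi\colon\pbar^{\otimes n}(\n)\to\kk\sym_n$ contains the kernel of $\sgn\colon\kk\sym_n\to\kk$.
\end{lemma}

\begin{proof}
The image is a two-sided ideal $J$, since $\pbar^{\otimes n}(\n)$ is stable under the left and right actions of $\sym_n$. Consider
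\[
u=([1]-[2])\otimes([2]-[1])\otimes([3]-[1])\otimes\dots\otimes([n]-[1])\in\pbar^{\otimes n}(\n).
\]
A bijection occurring in the expansion of $u$ preserves $\{1,2\}$, and hence fixes each $i\geq3$. Thus $\pi(u)=1+(1\,2)$. By conjugation, every transposition is congruent to $-1$ modulo $J$. So $J$ contains the elements $\sigma-\sgn(\sigma)$, for $\sigma\in\sym_n$, and these span the kernel of $\sgn$.
\end{proof}

\begin{proposition}\label{prop:cover}
If $e\in\kk\sym_n$ is an idempotent with $\sgn(e)=0$, then $\pi\colon\pbar^{\otimes n}e\to I_ne$ is a projective cover.
\end{proposition}

\begin{proof}
Put $Q=\pbar^{\otimes n}e\subset P_n$. By Lemma \ref{lem:B}, $e=\pi(b)$ for some $b\in\pbar^{\otimes n}(\n)$, and then $be\in Q(\n)$ also lifts $e$. Since $e$ generates $I_ne$, the morphism $Q\to I_ne$ is surjective.

Let $\tilde e\in Q(\n)$ be \emph{any} lift of $e$. Then $\tilde e-e$ is a linear combination of non-surjective maps $\n\to\n$, so Lemma \ref{lem:A} gives
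\[
a\tilde e=ae=a\qquad\text{for all }a\in Q(X).
\]
In other words, the morphism $P_n\to Q$, $\xi\mapsto\xi\tilde e$, is a retraction of the inclusion. Hence $Q$ is projective and is generated by $\tilde e$. A subfunctor of $Q$ that maps onto $I_ne$ contains a lift of $e$, and is therefore equal to $Q$.
\end{proof}

\part{The classification}\label{part:simple}

\section{The simple $\kk\FA$-modules}\label{sect:simples}

In this section $\kk$ is a field. Its characteristic plays no role until Section \ref{subsect:covers}.

\subsection{Simplicity}

\begin{proposition}\label{prop:simple}
If $W$ is a simple $\kk\sym_n$-module not isomorphic to $\sgn_n$, then $\Delta(W)$ is simple.
\end{proposition}

\begin{proof}
The hypothesis forces $n\geq2$. Let $N$ be a non-zero subfunctor and take $0\neq v=\sum_Tj_Tw_T\in N(\m)$, written as in \eqref{eq:sum}. After permuting $\m$, we may assume that $w:=w_{\n}$ is non-zero. As $w$ does not span a copy of $\sgn_n$, there is an element $z=\sigma-\sgn(\sigma)$ with $zw\neq0$. Use Lemma \ref{lem:B} to lift it to $\tilde z\in\pbar^{\otimes n}(\n)$, and set
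\[
\xi:=\tilde z\otimes[1]^{\otimes(m-n)}\in\kk\FA(\m,\n).
\]
Then $\xi j_{\n}=\tilde z$, while $\xi j_T=0$ for $T\neq\n$ by Lemma \ref{lem:A}. So $N(\n)$ contains $\xi v=\tilde zw=zw\neq0$. Since $W$ is simple, $N(\n)=W$, and this generates $\Delta(W)$.
\end{proof}

\begin{proposition}\label{prop:sign}
For $n\geq0$, the functor $L=\Lambda^{n-1}(\pbar)$ is simple, and every proper subfunctor of $\Lambda^n(P)$ lies in the kernel of $\partial\colon\Lambda^n(P)\to L$. Thus $\partial$ is essential, and $L$ is the only simple quotient of $\Lambda^n(P)$.
\end{proposition}

\begin{proof}
We claim that a non-zero subfunctor of $L$ is non-zero on $\n$. This is clear for $n=0$. For $n\geq1$ and $x\in X$, the space $L(X)$ has a basis consisting of the $w_T=\bigwedge_{t\in T}([t]-[x])$, where $T\subset X\setminus\{x\}$ and $|T|=n-1$. The retraction $X\to T\cup\{x\}$ that sends all other points to $x$ preserves $w_T$ and kills the other basis vectors. As $|T\cup\{x\}|=n$, the claim follows.

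Both $\Lambda^n(P)=\Delta(\sgn_n)$ and its quotient $L$ are generated by their values on $\n$, which are one-dimensional. So the claim shows that $L$ is simple. Moreover, a proper subfunctor of $\Lambda^n(P)$ vanishes on $\n$, so its image in $L$ is zero by the claim.
\end{proof}

\begin{proposition}\label{prop:all}
Let $F$ be a simple $\kk\FA$-module and let $n$ be least with $F(\n)\neq0$. Then $W=F(\n)$ is a simple $\kk\sym_n$-module. If $W\cong\sgn_n$ then $F\cong\Lambda^{n-1}(\pbar)$; otherwise $F\cong\Delta(W)$.
\end{proposition}

\begin{proof}
Choose a simple submodule $W\subset F(\n)$. Lemma \ref{lem:universal} gives a morphism $\Delta(W)\to F$ that is non-zero, hence surjective. In particular $W=F(\n)$. Now apply Proposition \ref{prop:simple} or Proposition \ref{prop:sign}.
\end{proof}

\subsection{The projective covers}\label{subsect:covers}

\begin{proof}[Proof of Theorem \ref{thm:main}]
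Part (2) is Proposition \ref{prop:all}, and the $\tilde C_\lambda$ are simple by Propositions \ref{prop:simple} and \ref{prop:sign}.

By Maschke's theorem, $S_\lambda\cong\kk\sym_ne$ for an idempotent $e$, so that the functor $-\otimes_{\sym_n}S_\lambda$ is $M\mapsto Me$. If $\lambda\neq(1^n)$, then $\sgn(e)=0$, because $\Hom_{\sym_n}(S_\lambda,\sgn_n)=0$. In this case $Q_\lambda\to\tilde C_\lambda$ is the projective cover of Proposition \ref{prop:cover}. If $\lambda=(1^n)$, then $\Lambda^n(P)\cong P_ne$ is projective, and $\partial$ is essential by Proposition \ref{prop:sign}.
\end{proof}

Most of this survives in positive characteristic. The first assertion below is due to Li \cite{Li}.

\begin{corollary}\label{cor:modular}
Over any field, the simple $\kk\FA$-modules are the $\Lambda^{n-1}(\pbar)$ and the $\Delta(W)$, where $n\geq0$ and $W\not\cong\sgn_n$ is a simple $\kk\sym_n$-module. If $U$ is the projective cover of such a $W$, then $\pbar^{\otimes n}\otimes_{\sym_n}U$ is the projective cover of $\Delta(W)$.
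\end{corollary}

\begin{proof}
The first assertion combines Propositions \ref{prop:simple}--\ref{prop:all}. Write $U=\kk\sym_ne$ with $e$ idempotent. As $W$ is the only simple quotient of $U$, we have $\sgn(e)=0$. So $\pbar^{\otimes n}e\to\Delta(U)$ is a projective cover, by Proposition \ref{prop:cover}. The surjection $\Delta(U)\to\Delta(W)$ is essential, because $U\to W$ is essential and $U$ generates $\Delta(U)$.
\end{proof}

\part{Consequences in characteristic zero}\label{part:calc}

From now on, $\kk$ is a field of characteristic zero and $\Hom$ is taken in $\mathcal{F}(\FA)$. We use the standard fact that the $S_\lambda$ are absolutely simple.

\section{Projective generators and a Morita equivalence}

Decomposing the regular representation of $\sym_n$ shows at once that
\[
\kk\FI(\n,-)\cong\Lambda^n(P)\oplus\bigoplus_{\lambda\vdash n,\ \lambda\neq(1^n)}\tilde C_\lambda^{\oplus\dim S_\lambda},
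\]
which is \cite[Corollary 1.5]{Powell}. The same decomposition applies to $\pbar^{\otimes n}$. Following \cite{Powell}, put $\mathbb P_{-1}=\kk$ and, for $n\geq0$,
\[
\mathbb P_n:=\big(\pbar^{\otimes n}/\Lambda^n(\pbar)\big)\oplus\big(\Lambda^{n+1}(P)\boxtimes\sgn_n\big)
\cong\bigoplus_{\lambda\vdash n,\ \lambda\neq(1^n)}\big(Q_\lambda\boxtimes S_\lambda^*\big)\ \oplus\ \big(Q_{(1^{n+1})}\boxtimes\sgn_n\big).
\]
The factor after $\boxtimes$ records the right action of $\sym_n$.

\begin{corollary}
The $\mathbb P_n$, for $n\geq-1$, are projective generators of $\mathcal F(\FA)$. Consequently, $\mathcal F(\FA)$ is equivalent to the category of $\kk$-linear functors from $\mathcal C^{\mathrm{op}}$ to vector spaces, where $\mathcal C$ is the full subcategory on the $\mathbb P_n$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:universal}, each non-zero functor receives a non-zero morphism from some $\Delta(S_\lambda)$, and hence from $Q_\lambda$, which maps onto $\Delta(S_\lambda)$. As the $Q_\lambda$ are projective, it follows that they generate. Each $Q_\lambda$ is a summand of some $\mathbb P_n$. It is also a summand of a representable functor, so the $\mathbb P_n$ are small. Freyd's theorem \cite[Theorem 3.1]{Mitchell} states that a cocomplete abelian category with a set of small projective generators is equivalent to the category of right modules over the full subcategory on that set. This gives the equivalence.
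\end{proof}

\section{Calculating composition factors}

We derive the multiplicity formula by testing it on the functors $\Delta(S_\lambda)$. All functors in this section take finite-dimensional values.

Let $R=\prod_{n\geq0}K_0(\kk\sym_n)$, with the induction product $\odot$. For a functor $F$, put
\[
[F]=\sum_{n\geq0}[F(\n)],\qquad
h(F)=\sum_{n\geq0}[\Hom(\mathbb P_n,F)],\qquad
a_k(F)=\dim\big(\sgn_k\otimes_{\sym_k}F(\mathbf k)\big),
\]
and let $\overline F\subset F$ be the subfunctor supported on non-empty sets. Put also
\[
[\triv]=\sum_{n\geq0}[\triv_n],\qquad \W(k)=\sum_{t\geq0}(-1)^t[\sgn_{k+t}],
\]
where $\triv_n$ is the trivial representation. Then
\begin{equation}\label{eq:S}
\W(k)+\W(k+1)=[\sgn_k],\qquad[\triv]\odot\W(0)=1.
\end{equation}
The first relation is clear. The second is the classical identity $\sum_r(-1)^re_rh_{n-r}=0$, for $n>0$, between elementary and complete symmetric functions \cite[I.2 and I.7]{Macdonald}. (The displayed definition of $\W(k)$ in \cite{Powell} has an extra factor $(-1)^k$. The proofs there use \eqref{eq:S}, which requires the normalization above.)

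By Theorem \ref{thm:main}, $\tilde C_\lambda$ is the only simple quotient of $Q_\lambda$. Its endomorphisms are determined on $S_\lambda$, so they are scalars. Thus $\dim\Hom(Q_\lambda,\tilde C_\mu)=\delta_{\lambda\mu}$, and $\dim\Hom(Q_\lambda,F)$ is the multiplicity of $\tilde C_\lambda$ in $F$. The coefficient of $[S_\lambda]$ in $h(F)$ is therefore the multiplicity of $\tilde C_\lambda$ if $\lambda\neq(1^n)$, and that of $\Lambda^n(\pbar)$ if $\lambda=(1^n)$. The remaining simple functor $\kk_{\mathbf 0}$ has multiplicity $\dim F(\mathbf 0)$. In particular, \eqref{eq:koszul} gives
\begin{equation}\label{eq:h}
h(\Delta(S_\lambda))=
\begin{cases}
[\sgn_n]+[\sgn_{n-1}]&\text{if }\lambda=(1^n)\text{ with }n\geq1,\\
[S_\lambda]&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}[{\cite[Theorem 1.8]{Powell}}]
For every $\kk\FA$-module $F$ with finite-dimensional values,
\[
h(F)=[\overline F]\odot\W(0)+\sum_{k\geq1}a_k(F)\,\W(k-1).
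\]
\end{thm}

\begin{proof}
First let $F=\Delta(S_\lambda)$, with $\lambda\vdash n$. By \eqref{eq:sum}, $[F]=[S_\lambda]\odot[\triv]$. By Frobenius reciprocity, $a_k(F)$ is $1$ if $\lambda=(1^n)$ and $k\in\{n,n+1\}$, and is $0$ otherwise. So the right-hand side is
\begin{itemize}
\item $[S_\lambda]$, if $\lambda\neq(1^n)$;
\item $[\sgn_n]+\W(n-1)+\W(n)$, if $\lambda=(1^n)$ with $n\geq1$;
\item $([\triv]-1)\odot\W(0)+\W(0)$, if $n=0$.
\end{itemize}
By \eqref{eq:S}, this agrees with \eqref{eq:h} in each case.

Now fix $d$, and let $D(F)$ be the degree $d$ component of the difference of the two sides. It is additive on exact sequences. We show, by descending induction on $n$, that $D(F)=0$ whenever $F$ vanishes on sets with fewer than $n$ elements. For $n=d+2$ both sides are zero in degree $d$, since $\mathbb P_d$ is a finite sum of summands of $P_d$ and $P_{d+1}$. For the inductive step, the kernel and cokernel of the morphism $\Delta(F(\n))\to F$ of Lemma \ref{lem:universal} vanish on sets with at most $n$ elements. Hence $D(F)=D(\Delta(F(\n)))=0$. The case $n=0$ is the theorem.
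\end{proof}

Finally, we recover Powell's answer to the question of Wiltshire-Gordon \cite[Section 5.2]{WG} about the composition factors of the standard projectives. Write $\FS(\n,\mathbf k)$ for the set of surjections $\n\to\mathbf k$.

\begin{corollary}[{\cite[Theorem 1.9]{Powell}}]
Keeping track of the right action of $\sym_n$ on $P_n$, we have
\[
h(P_n)=\sum_{k\geq0}[\kk\FS(\n,\mathbf k)]+\sum_{k\geq1}\big[\sgn_k\otimes_{\sym_k}\kk\FS(\n,\mathbf k)\big]\boxtimes[\sgn_{k-1}].
\]
\end{corollary}

\begin{proof}
Filter $P_n$ by the cardinality of the image of a map. This filtration is $\sym_n$-stable, and its successive quotients are the $\Delta(\kk\FS(\n,\mathbf k))$ for $0\leq k\leq n$. Decompose each $\kk\FS(\n,\mathbf k)$ into simple bimodules and apply \eqref{eq:h}.
\end{proof}

\end{document}
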